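\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

\newcommand\inv{^{-1}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\cT{{\mathcal T}}

\title[Hard words and monotone simplification]{Hard words and monotone
simplification in Artin-Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Artin-Tits groups in which every word representing the
identity can be erased using a finite set of local moves, none of which
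increases the length. Such a set exists if and only if the Coxeter graph has no
induced path on three vertices with two finite labels. When there is such a
path we give explicit words which resist all moves of any prescribed size. When
there is none we show that moves involving two generators at a time suffice. In
particular no finite set of length-non-increasing moves untangles all trivial
braid words on $n\geq4$ strands, whereas such a set exists for every Artin-Tits
group of large type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question behind this paper is whether a word representing the identity of
an Artin-Tits group can always be erased by local modifications which never
make it longer.

For Coxeter groups this is Tits' solution of the word problem (\cite{Tits}):
it is enough to apply braid relations and to delete squares of generators. In
right-angled Artin-Tits groups, commutations and free cancellations are enough
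(\cite{Ser}). In the braid groups the obvious moves fail. Vernitski
(\cite{Ver}) recently found \emph{hard} words on any number $n\geq4$ of strands,
that is, trivial words which the elementary moves cannot untangle without a
temporary increase in length. He showed that a certain infinite family of moves
untangles his basic family of examples monotonically, and he asked whether
finitely many length-non-increasing moves could untangle a particular sequence of
hard words. This raises the general problem of deciding, for a given Artin-Tits
group, whether some finite set of such moves erases \emph{all} trivial words.

The known rewriting methods leave this problem open, since each of them gives up
one of the two requirements. The transformations of Dehornoy and Godelle
(\cite{DG}) are finite in number and erase the trivial words in type FC, but
they may increase the length. The rules of Holt and Rees (\cite{HR}) for large
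type never increase the length, but they act on subwords of unbounded size. The
same is true of their extensions to $3$-free groups (\cite{BCM}) and to groups
without $A_3$ or $B_3$ subdiagrams (\cite{BCHMR}).

We solve the problem for all Artin-Tits groups of finite rank (Theorem
\ref{thm:main}). A finite set of moves exists exactly when there are no three
standard generators $a,b,c$ such that $m_{ac}=2$ while $m_{ab}$ and $m_{bc}$ are
both finite and at least $3$. Thus the braid group on $n$ strands has such a set
only for $n\leq3$, and an irreducible group of spherical type has one only in
rank at most $2$ (Corollary \ref{cor:types}). On the other hand all groups of
large type have one, although bounded moves cannot in general connect their
geodesic words (Remark \ref{rem:triple}).

After fixing the terminology in Section \ref{sec:moves}, we construct in
Section \ref{sec:hard} the words which cannot be shortened (Proposition
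\ref{prop:hard}). They are commutators of large powers of $a$ and $c$, spelled
so that each of the four corners of the commutator takes a shortcut. Counting
with signs the walls crossed in the Coxeter group shows that no bounded move
can undo a shortcut. We do not claim that the four-strand words themselves are
new; the point is that they resist every finite set of moves.

The converse occupies the rest of the paper. For the induction we need a
stronger statement, which concerns words representing an element of a product
of two standard parabolic subgroups. Section \ref{sec:dihedral} deals with
dihedral type, using the description of these groups which underlies the work of
Mairesse and Math\'eus (\cite{MM}). Section \ref{sec:large} deals with large
type (Proposition \ref{prop:large}). We use there the small cancellation
method of Appel and Schupp (\cite{AS}), in which syllables play the role of
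pieces. Their curvature count does not suffice, because a boundary region of
positive curvature may be removable only by a long move. We show that each such
region starts a band of parallel edges, and that an outermost band cuts off a
region which bounded moves can remove. In Section \ref{sec:general} we pass to
arbitrary type through direct and amalgamated products, as is done in \cite{DG}
for type FC.

\section{Words and moves}\label{sec:moves}

Let $S$ be a finite set and $(m_{st})_{s,t\in S}$ a Coxeter matrix. The
associated Artin-Tits group is
$$A=\langle S\mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}
\text{ for } s\neq t \text{ with } m_{st}<\infty\rangle .$$
We write $W$ for the Coxeter group and $T$ for its set of reflections. For
$X\subseteq S$ we denote by $A_X$ the subgroup generated by $X$. By a theorem
of van der Lek (\cite{vdL}) it is canonically isomorphic to the Artin-Tits group
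of the restricted Coxeter matrix. We use this without further mention.

A \emph{word over $X$} is a word in the letters $s^{\pm1}$, $s\in X$. We write
$|u|$ for the length of a word $u$, and $u\equiv u'$ if $u$ and $u'$ represent
the same element of $A$. A word is \emph{trivial} if it represents $1$.
Subwords always consist of consecutive letters. A \emph{syllable} is a maximal
subword which is a power of one generator.

\begin{definition}
A \emph{move of size at most $K$} replaces a subword $u$ of a word by a word
$u'$ such that $u'\equiv u$ and $|u'|\leq|u|\leq K$. It is \emph{special} if $u$
involves at most two generators and every generator occurring in $u'$ occurs in
$u$.
\end{definition}

Free cancellations and applications of the defining relations are special
moves. A finite set of length-non-increasing moves consists of moves of bounded
size, and conversely there are finitely many moves of size at most $K$. Hence
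the question of the introduction is whether, for some $K$, moves of size at
most $K$ take every trivial word to the empty word.

\begin{definition}
A \emph{forbidden triple} is a triple $(a,b,c)$ of elements of $S$ with
$m_{ac}=2$, $3\leq m_{ab}<\infty$ and $3\leq m_{bc}<\infty$.
\end{definition}

\section{Hard words}\label{sec:hard}

\subsection{Signed wall crossings}

Let $u=s_1^{\varepsilon_1}\cdots s_p^{\varepsilon_p}$ be a word and let $g\in W$.
The \emph{gallery} of $u$ starting at $g$ is the sequence $g_0=g$,
$g_j=g_{j-1}s_j$. We say that its $j$th step \emph{crosses} the reflection
$t_j=g_{j-1}s_jg_{j-1}\inv$ with sign $\varepsilon_j$. The sum
$$L(g,u)=\sum_j\varepsilon_jt_j\in\BZ[T]$$
depends only on $g$ and on the element of $A$ represented by $u$. Indeed, the two
letters of $ss\inv$ or $s\inv s$ cross one reflection with opposite signs, and
the two sides of a defining relation cross the same reflections, once each.

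The length of $u$ is at least the sum of the absolute values of the coefficients
of $L(g,u)$, with equality if and only if no reflection is crossed with both
signs. In particular:

\begin{lemma}\label{lem:coherent}
Assume that the gallery of $u$ starting at $g$ crosses no reflection with both
signs. If $u'\equiv u$ and $|u'|\leq|u|$, then $|u'|=|u|$, and the gallery of
$u'$ starting at $g$ crosses each reflection as often as that of $u$, and with
the same sign.
\end{lemma}

For $g\in W$ let $N(g)=\{t\in T\mid \ell(tg)<\ell(g)\}$. A step crossing $t$
adds $t$ to this set or removes $t$ from it, and changes nothing else. For the
standard facts on Coxeter groups which we use, see \cite{BB}.

\subsection{Corners}

Fix a forbidden triple $(a,b,c)$. Let $T_{ab}$ be the set of reflections of the
subgroup $W_{ab}$ generated by $a$ and $b$, and let $w_{ab}$ be its longest
element. Define $T_{bc}$ and $w_{bc}$ similarly.

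\begin{lemma}\label{lem:inversions}
If $g\in W$ satisfies $\{a,b\}\subseteq N(g)\subseteq T_{ab}\cup T_{bc}$, then
$g=w_{ab}$.
\end{lemma}

\begin{proof}
Since $a,b\in N(g)$ we have $g=w_{ab}g'$ with $\ell(g)=\ell(w_{ab})+\ell(g')$.
Assume that $g'\neq1$ and let $s$ be the first letter of a reduced expression of
$g'$. Then $s\notin\{a,b\}$ and $w_{ab}sw_{ab}\in N(g)$. The root of this
reflection is $w_{ab}(\alpha_s)$, in which $\alpha_s$ has coefficient $1$. Hence
$s=c$, and $\alpha_a$ does not occur in $w_{ab}(\alpha_c)$.

Let $\pi$ be the orthogonal projection of $\alpha_c$ on the Euclidean plane
spanned by $\alpha_a$ and $\alpha_b$. Since $m_{bc}\geq3$, it is nonzero and
antidominant for $W_{ab}$. So $w_{ab}(\alpha_c)-\alpha_c=w_{ab}(\pi)-\pi$ is
nonzero and dominant. Since $m_{ab}\geq3$, both coordinates of such a vector in
the basis $(\alpha_a,\alpha_b)$ are positive. This is a contradiction.
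\end{proof}

Let $x=bab\cdots$ be the alternating word of length $m_{ab}-1$ and let
$y=bcb\cdots$ be the one of length $m_{bc}-1$. There are generators
$\hat a\in\{a,b\}$ and $\hat c\in\{b,c\}$ such that
$$ax\equiv x\hat a,\qquad cy\equiv y\hat c.$$
Write $x=bx'$ and $y=by'$, and set $h=x'^{-1}y'$. Thus $h\equiv x\inv y$, but
$h$ is two letters shorter than $x\inv y$.

\begin{lemma}\label{lem:corner}
Let $i,j\in\BZ$. Any word $u\equiv\hat a^ih\hat c^j$ with $|u|\leq|i|+|h|+|j|$ has
the form $\hat a^ih'\hat c^j$, where $h'\equiv h$ and $|h'|=|h|$.
\end{lemma}

\begin{proof}
We also write $x$ and $y$ for their images in $W$. We have $w_{ab}=ax$ and
$N(x)=T_{ab}\setminus\{a\}$, and similarly for $y$. Put
$$P=(T_{ab}\cup T_{bc})\setminus\{a,b,c\}.$$
This set is not empty. Start all galleries at $x\hat a^{i}$, which is $x$ or
$ax$. The gallery of $\hat a^ih\hat c^j$ crosses $a$ exactly $|i|$ times and
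reaches $x$. It then passes through $b$ and reaches $y$, crossing each element of
$P$ once. Finally it crosses $c$ exactly $|j|$ times. No reflection is crossed
with both signs, so by Lemma \ref{lem:coherent} the gallery of $u$ has the same
signed crossings.

In particular the gallery of $u$ never crosses $b$, and each of its elements $g$
satisfies $b\in N(g)\subseteq T_{ab}\cup T_{bc}$. By Lemma \ref{lem:inversions},
every step crossing $a$ joins $x$ and $ax$. By symmetry every step crossing $c$
joins $y$ and $cy$. Now each element of $P$ is crossed exactly once. Comparing
the sets $N(g)$, we see that none of them has been crossed when the gallery is at
$x$ or $ax$, and that all of them have been crossed when it is at $y$ or $cy$.
So the steps crossing $a$ come first and spell $\hat a^i$, and the steps crossing
$c$ come last and spell $\hat c^j$.
\end{proof}

\subsection{Commutators with four corners}

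For $p,q\geq1$ let $\cH_{p,q}$ be the set of words
$$\hat a^{\,p}\,h_1\,\hat c^{\,q}\,h_2\inv\,\hat a^{-p}\,h_3\,\hat c^{-q}\,h_4\inv,
\qquad\text{where } h_i\equiv h \text{ and } |h_i|=|h| .$$
They all represent $x\inv a^pc^qa^{-p}c^{-q}x=1$.

\begin{proposition}\label{prop:hard}
If $p,q\geq K$, then $\cH_{p,q}$ is stable under moves of size at most $K$. In
particular no sequence of such moves shortens a word of $\cH_{p,q}$.
\end{proposition}

\begin{proof}
A subword of length at most $K$ meets at most one of the four blocks
$h_i^{\pm1}$. Hence it is contained in one of
$$\hat a^{\,p}h_1\hat c^{\,q},\qquad (\hat a^{\,p}h_2\hat c^{-q})\inv,\qquad
\hat a^{-p}h_3\hat c^{-q},\qquad (h_4\hat c^{\,q})\inv .$$
By Lemma \ref{lem:corner}, a move inside one of these words only replaces $h_i$
by an equivalent word of the same length.
\end{proof}

\begin{example}
In the braid group on $n\geq4$ strands take $(a,b,c)=(\sigma_1,\sigma_2,\sigma_3)$.
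Then $\hat a=\hat c=\sigma_2$ and $h=\sigma_1\inv\sigma_3$. The trivial word
$$\sigma_2^{K}\,\sigma_1\inv\sigma_3\,\sigma_2^{K}\,\sigma_3\inv\sigma_1\,
\sigma_2^{-K}\,\sigma_1\inv\sigma_3\,\sigma_2^{-K}\,\sigma_3\inv\sigma_1,$$
of length $4K+8$, cannot be shortened by moves of size at most $K$.
\end{example}

\section{Dihedral type}\label{sec:dihedral}

In this section $S=\{s,t\}$ and $3\leq m=m_{st}<\infty$.

\subsection{The tree of polygons}

Let $\Delta\in A$ be represented by the two positive alternating words of length
$m$. Conjugation by $\Delta$ fixes $s$ and $t$ if $m$ is even and exchanges them
if $m$ is odd. A word is \emph{signed} if all its letters have the same sign. A
\emph{factor} of a freely reduced word is a maximal subword which is signed and
in which $s$ and $t$ alternate. We say that a word \emph{contains $\Delta$} if it
has a signed alternating subword of length $m$, positive or negative, and that it
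is \emph{$\Delta$-free} otherwise.

We recall from \cite{BS} that equivalent positive words are connected by the
defining relation, and that each element of $A$ is uniquely of the form
$p\Delta^k$ with $k\in\BZ$ and $p$ a positive $\Delta$-free word.

Let $\Gamma$ be the quotient of the oriented Cayley graph of $A$ by right
multiplication by $\langle\Delta\rangle$. The positive alternating paths project
to oriented cycles of length $m$, which we call \emph{polygons}. By the normal
form, the vertices of $\Gamma$ are the positive $\Delta$-free words. Two polygons
start at the empty word, and a new one starts at any other word by repeating its
last letter. Hence each vertex lies on exactly two polygons, and we obtain a tree
$\cT$ by taking the polygons as vertices and the vertices of $\Gamma$ as edges
(compare \cite{MM}).

A freely reduced word traces a path in $\Gamma$, which changes polygon exactly
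between consecutive factors. If the word is $\Delta$-free, the path leaves each
polygon at a vertex other than the one where it entered, so the polygons visited
form a geodesic of $\cT$. \emph{Flipping} a factor of length $p<m$ means replacing
the corresponding part of the path by the other side of its polygon. This side has
length $m-p$ and the opposite sign, so the exponent sum changes by $\mp m$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item A nonempty freely reduced word which represents a power of $\Delta$
contains $\Delta$.
\item If $u\equiv v$ are freely reduced and $\Delta$-free, then $u$ is obtained
from $v$ by flipping some factors, as many of them positive as negative.
\item A freely reduced $\Delta$-free word is not equivalent to a signed word
containing $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from the uniqueness of geodesics in $\cT$ and
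from the invariance of the exponent sum. For the third, flipping all negative
factors of a $\Delta$-free word shows that its normal form $p\Delta^k$ has
$k\leq0$, whereas a positive word containing $\Delta$ has $k\geq1$. The negative
case follows by changing all signs, which defines an automorphism of $A$.
\end{proof}

\subsection{Relations with few syllables}

We call the position between two consecutive letters a \emph{place}. The first
assertion below is part of a lemma of Appel and Schupp (\cite{AS}). We include a
proof since we also need the case of equality.

\begin{lemma}\label{lem:six}
A nonempty cyclically reduced trivial word, read cyclically, has at least six
syllables. If it has exactly six, then two opposite syllables have the same
length and the other four have length one.
\end{lemma}

\begin{proof}
The word contains $\Delta$ by Lemma \ref{lem:tree}(1). Its cyclic complement is
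nonempty and represents $\Delta^{\pm1}$, so it contains $\Delta$ as well. These
two occurrences give $2(m-1)$ places between distinct letters of the same sign.
As the exponent sum is zero, the sign changes at two further places at least.
Hence there are at least $2m\geq6$ syllables.

If there are six, then $m=3$, the word consists of one positive and one negative
block, and all changes of syllable inside the blocks lie in the two occurrences
of $\Delta$. If both occurrences were in the same block, the other block would be
a single syllable, contradicting Lemma \ref{lem:tree}(3). So up to symmetry the
word is $s^its^lt^{-l'}s\inv t^{-i'}$ with $i,l,i',l'\geq1$. Moving $\Delta$ to the
right in $s^its^l\equiv t^{i'}st^{l'}$ gives $s^{i-1}t^{l-1}\equiv
t^{i'-1}s^{l'-1}$. These words are positive and $\Delta$-free, hence identical.
Thus either $l=i'=1$ and $i=l'$, or $i=l'=1$ and $l=i'$.
\end{proof}

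\begin{lemma}\label{lem:side}
Let $z$ be a freely reduced word which represents a power of $\Delta$ and whose
first and last letters have opposite signs. Then $z$ has at least four syllables.
If it has exactly four, the second and the third have length one.
\end{lemma}

\begin{proof}
The word $z$ contains $\Delta$, which gives $m-1\geq2$ changes of syllable, and a
change of sign gives another. If there are no others, then $m=3$. After possibly
reading $z$ backwards, changing all signs and exchanging $s$ and $t$, we have
$z=s^its^lt^{-j}$ with $i,j,l\geq1$. So $z\equiv s^{i-1}t^{l-1}s^{-j}\Delta$. If
$l\geq2$, the word $s^{i-1}t^{l-1}s^{-j}$ is nonempty, freely reduced and
$\Delta$-free, contradicting Lemma \ref{lem:tree}(1).
\end{proof}

\subsection{Rewriting towards a word with three syllables}

\begin{proposition}\label{prop:dihedral}
Let $v$ be a freely reduced word with at most three syllables. If it has three,
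assume that the middle one has length at most $35$. If $u\equiv v$, then special
moves of size at most $74m$ take $u$ either to a shorter word or to $v$.
\end{proposition}

\begin{proof}
Assume that such moves cannot shorten $u$. Then $u$ is freely reduced. An
occurrence of $\Delta^{\pm1}$ can be moved across a letter of the same sign by a
special move of size $m+1$. Next to a letter of the opposite sign it can be
respelled so as to cancel that letter. Hence if $u$ contains $\Delta$, it is
signed. The same holds for $v$, which has at most three syllables. By Lemma
\ref{lem:tree}(3), either both words are signed and contain $\Delta$, or both are
$\Delta$-free. In the first case they have the same sign and are connected by the
defining relation.

In the second case write $v=e^iv_0f^l$. Here $e$ and $f$ are letters, each letter
of $e^i$ and of $f^l$ is a factor of $v$, and $v_0$ is a union of factors with
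$|v_0|\leq37$. By Lemma \ref{lem:tree}(2), $u$ is obtained from $v$ by flipping
some factors. Let $\alpha$ and $\beta$ be the numbers of flipped factors in $e^i$
and in $f^l$.

Suppose that, of two consecutive factors of $e^i$, exactly one is flipped. We can
flip the other one instead. This is a special move of size $m$, since it changes
neither the endpoints in $\Gamma$ nor the exponent sum. The same applies to $f^l$.
So we may assume that the flipped factors are the last $\alpha$ factors of $e^i$
and the first $\beta$ factors of $f^l$, together with some factors of $v_0$.

Suppose that $\alpha,\beta>0$ and that $e$ and $f$ have opposite signs. Then we can
undo the two flips adjacent to $v_0$. This is a special move of size at most
$39(m-1)$ which shortens $u$ by $2(m-2)$, contrary to our assumption. So the
flipped factors outside $v_0$ all have the same sign. They are balanced by flips
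inside $v_0$, whence $\alpha+\beta\leq37$.

Therefore $u$ and $v$ differ only in equivalent subwords $u_1$ and $v_1$ made of at
most $74$ factors. A positive and a negative factor of $v$, of lengths $p$ and $n$,
satisfy $p+n\leq3\leq m$. Flipping both changes the length by $2(m-p-n)\geq0$, so
$|v_1|\leq|u_1|$. Moreover one of $p,n$ equals $1$, so $u_1$ involves both
generators as soon as there is a flip. Thus either $u=v$, or replacing $u_1$ by
$v_1$ is a special move of size at most $74m$.
\end{proof}

\begin{remark}\label{rem:triple}
Some bound on the middle syllable is necessary. For $m=3$ we have
$t\inv s^kt\equiv st^ks\inv$, and both words are geodesic. By Lemma
\ref{lem:tree}, a subword $t\inv s^j$ or $s^jt$ is equivalent to no other word of
at most its length. So no move of size at most $k$ changes $t\inv s^kt$.
\end{remark}

\section{Large type}\label{sec:large}

In this section $3\leq m_{st}\leq M<\infty$ for all $s\neq t$. All moves are
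special and of size at most $74M$.

\begin{proposition}\label{prop:large}
Let $X,Y\subseteq S$ and let $w$ be a word representing an element of $A_XA_Y$.
Then moves take $w$ to a word $xy$, with $x$ over $X$ and $y$ over $Y$.
\end{proposition}

We argue by induction on $|w|$, for all $X$ and $Y$ at once. We may assume that
moves cannot shorten $w$. Then no word obtained from $w$ by moves has a nonempty
trivial subword. Indeed, if $us^{\pm1}$ were such a subword, the induction
hypothesis would turn $u$ into a word over $\{s\}$, and free cancellations would
shorten the whole word.

\subsection{Pictures}

We use the duals of van Kampen diagrams (see \cite{LS}, \cite{BP}). A
\emph{picture} in a disc $D$ consists of finitely many disjoint discs in the
interior of $D$, called \emph{nodes}, and of finitely many disjoint \emph{arcs}.
Each arc is a circle or has its ends on nodes or on $\partial D$. It carries a
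label in $S$ and a transverse orientation, so that a path transverse to the arcs
reads a word. Each node has a \emph{type} $\{s,t\}\subseteq S$, and the word read
around it must be a trivial word over its type. A word can be read around a
picture if and only if it is trivial.

Divide $\partial D$ into three intervals $I$, $I_X$ and $I_Y$. We consider the
pictures whose boundary word is $w'y\inv x\inv$. Here $w'$ is read on $I$ and is
obtained from $w$ by moves, $x$ is read on $I_X$ and is any word over $X$, and $y$
is read on $I_Y$ and is any word over $Y$. Such pictures exist. Choose one with as
few nodes as possible and, among those, with as few arcs as possible. We may assume
that $w'=w$.

\begin{lemma}\label{lem:minimal}
This picture has the following properties.
\begin{enumerate}
\item No arc is a circle, joins a node to itself, or joins two nodes of the same
type.
\item The word around each node is nonempty and cyclically reduced.
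\item No arc joins $I_X$ to a node whose type is contained in $X$, and likewise
for $Y$.
\item No arc has both ends in $I_X\cup I_Y$, or both ends in $I$.
\item Every node is connected to $I_X\cup I_Y$ through arcs and nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
A component of the union of arcs and nodes which does not meet $\partial D$ can be
deleted. Two nodes of the same type joined by an arc can be merged along it. A node
with an arc joining it to itself, together with everything that this arc encloses,
can be replaced by a single node. This proves (1). If two consecutive arcs at a node
carry inverse letters, we can detach them and join them to each other. This proves
(2).

A node as in (3) can be pushed out of $D$ across $I_X$, which only changes the word
$x$. An arc with both ends in $I_X\cup I_Y$ can be removed together with the part of
$D$ that it separates from $I$, which only shortens $x$ and $y$. Finally, a component
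which meets $\partial D$ only in $I$ spans a nonempty trivial subword of $w$, and
there is no such subword.
\end{proof}

If there are no nodes, then $w=xy$ by (4) and we are done. From now on we assume that
there is a node, and we derive a contradiction.

Regard $I_X$ and $I_Y$ as two further vertices $\xi$ and $\eta$. The
\emph{vertices} of the picture are $\xi$, $\eta$ and the nodes. A \emph{gap} is a
region containing nothing and bounded by two arcs which join the same two vertices.
An \emph{edge} is a maximal family of arcs which join two vertices and are
separated by gaps. Arcs ending on $I$ belong to no edge. We add one
\emph{auxiliary edge} joining $\xi$ and $\eta$, at the common end of $I_X$ and $I_Y$.

By Lemma \ref{lem:minimal} we obtain a connected plane graph $G$ without loops. Its
outer face contains $I$ and is adjacent to the auxiliary edge. Each of its inner
faces has at least three sides. All arcs of an edge carry the same letter, by (1),
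(2) and (3).

\subsection{Curvature}

Let $H$ be a connected plane graph with at least one edge, whose inner faces have at
least three sides. For a vertex $V$ of $H$, let $c(V)$ and $o(V)$ be the numbers of
corners at $V$ which lie in inner faces and in the outer face respectively. Put
$$\kappa_H(V)=6-c(V)-3\,o(V).$$
Twice the number of edges is $\sum(c(V)+o(V))$, and three times the number of inner
faces is at most $\sum c(V)$. So Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_V\kappa_H(V)\geq6 .
\end{equation}

A vertex of $G$ is \emph{interior} if $o(V)=0$. It is then a node and all its arcs
belong to edges. Hence $c(V)\geq6$ and $\kappa_G(V)\leq0$, by Lemma \ref{lem:six}.
The vertices $\xi$ and $\eta$ are not interior, and they do not both have degree one.
Therefore
\begin{equation}\label{eq:special}
\kappa_G(\xi)+\kappa_G(\eta)\leq5 .
\end{equation}

\begin{definition}
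A node $V$ is \emph{heavy} if $o(V)=1$ and $c(V)=2$, and if its \emph{middle edge},
the one between its two inner corners, has at least $35$ gaps. Its other two edges
are called \emph{lateral}.
\end{definition}

A heavy node has $\kappa_G(V)=1$.

\begin{lemma}\label{lem:heavy}
Every node $V$ with $\kappa_G(V)>0$ is heavy.
\end{lemma}

\begin{proof}
We have $o(V)=1$ and $c(V)\leq2$, so $V$ has at most three edges. Its remaining arcs
lie in its outer corner and end on $I$. The region between two successive ones
contains no vertex, since $G$ is connected. By Lemma \ref{lem:minimal}(4) it then
contains no arc. So these arcs spell a subword $u$ of $w$, possibly empty, and
$u\equiv v$, where $v$ is the freely reduced word read across the edges at $V$.

If $V$ is not heavy, then $v$ satisfies the assumptions of Proposition
\ref{prop:dihedral}. Since $w$ cannot be shortened, moves take $u$ to $v$. Delete $V$
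and its arcs to $I$, and extend its other arcs to $I$. This gives a picture with fewer
nodes for the new word, contradicting minimality.
\end{proof}

Remark \ref{rem:triple} shows why heavy nodes cannot be removed in this way. We shall
follow the gaps of their middle edges through the picture.

\subsection{Matching the gaps at an interior node}

Let $V$ be an interior node. Each place of the cyclic word around $V$ is either a gap
of an edge or a corner of $G$. Every change of syllable occurs at a corner. Two gaps at
$V$ divide the boundary of $V$ into two \emph{sides}.

\begin{lemma}\label{lem:matching}
There is a noncrossing matching of some of the gaps at $V$ with the following
properties.
\begin{enumerate}
\item Each side of a matched pair contains at least three corners.
\item At most $35(c(V)-6)$ gaps at $V$ are unmatched.
\item If a side of a matched pair contains $c'$ corners, then the $c'-1$ edges between
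these corners have at most $35(c'-3)$ unmatched gaps at $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c(V)=6$, then by Lemma \ref{lem:six} the edges are the syllables, and all gaps lie
in two opposite edges of the same size. We match them with each other without
crossings, and the three properties hold.

Assume that $c(V)\geq7$. The word around $V$ traces a closed path in the graph $\Gamma$
of its type, and hence a closed path in the tree $\cT$. The latter crosses an edge of
$\cT$ at each place between two factors, in particular at each gap. As for any closed
path in a tree, these places can be paired without crossings so that paired places
cross the same edge of $\cT$ in opposite directions. A power of a generator traces a
geodesic of $\cT$, so two gaps of one edge of $G$ are never paired. Call the sign of the
two letters around a gap the \emph{sign} of the gap. We declare two paired places to be
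\emph{matched} when they are gaps of opposite signs.

The word read on a side of a matched pair satisfies the assumptions of Lemma
\ref{lem:side}. This gives (1), and also (3) when $c'=3$.

An unmatched gap is paired either with a corner or with a gap of the same sign. We claim
that two given edges of $G$ carry at most one pair of the second kind. Otherwise their
geodesics in $\cT$ would share two consecutive edges, traversed in opposite directions.
Two vertices of a polygon would then be joined in both directions by single letters of
the same sign. This is impossible in an oriented cycle of length at least $3$.

Since the pairing has no crossings, $k\geq2$ edges at $V$ carry at most $2k-3$ pairs of
the second kind. Hence at most $c(V)+2(2c(V)-3)\leq5c(V)$ gaps are unmatched. As
$c(V)\geq7$, this is at most $35(c(V)-6)$, which proves (2). In (3), the gaps in
question are paired with places on the same side, and this side meets $c'+1$ edges. So
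at most $c'+2(2c'-1)\leq5c'$ of them are unmatched. For $c'\geq4$ this is at most
$35(c'-3)$.
\end{proof}

Fix such a matching at each interior node. Two edges are \emph{linked} at $V$ if a gap
of one is matched at $V$ with a gap of the other. Two linked pairs made of four distinct
edges do not interleave around $V$.

\subsection{Rays}

\begin{definition}
A \emph{ray} is a path $V_0,\ldots,V_r$ in $G$, with $r\geq1$, which starts at a heavy
node along its middle edge, such that for $0<i<r$ the vertex $V_i$ is interior and the two
edges of the path at $V_i$ are linked at $V_i$. The ray is \emph{complete} if $V_r$ is not
interior.
\end{definition}

\begin{lemma}\label{lem:simple}
The vertices of a ray are distinct.
\end{lemma}

\begin{proof}
Otherwise the first repetition $V_i=V_j$ gives a cycle. Let $H$ be the part of $G$ on and
inside this cycle. The vertices strictly inside are interior nodes, so they have
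$\kappa_H\leq0$. The vertices $V_{i+1},\ldots,V_{j-1}$ have $\kappa_H\leq0$ by Lemma
\ref{lem:matching}(1). Finally $\kappa_H(V_i)\leq3$. This contradicts \eqref{eq:euler}.
\end{proof}

Each gap in the middle edge of a heavy node starts a \emph{track}. We follow the gap to
the other end of its edge. If this end is an interior node at which the gap is matched,
we continue along the matched gap, and so on. The edges used form a ray, so by Lemma
\ref{lem:simple} the process stops. Either this ray is complete, or the track \emph{dies}
at an unmatched gap of an interior node. A track can be followed backwards in only one way,
so distinct tracks die at distinct places.

Given a complete ray, extend its two ends to infinity through the outer face of $G$, along
disjoint curves which leave $V_0$ and $V_r$ through outer corners. We obtain a line dividing
the plane into two closed half-planes. Let $\Pi$ be the one which does not contain the
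auxiliary edge. We call $G\cap\Pi$ a \emph{cap} of the ray. It is a connected graph which
contains the ray and exactly one of the lateral edges at $V_0$. Its inner faces are inner
faces of $G$.

\begin{proof}[End of the proof of Proposition \ref{prop:large}]
If there is no complete ray, let $H=G$ and call $\xi$ and $\eta$ \emph{exceptional}.
Otherwise let $H=G\cap\Pi$ be a cap with as few edges as possible, let
$\gamma=(V_0,\ldots,V_r)$ be its ray, and call $V_0$ and $V_r$ \emph{exceptional}. In the
second case $\kappa_H(V_0)=2$ and $\kappa_H(V_r)\leq3$. Together with \eqref{eq:special}, this
shows that in both cases the exceptional vertices contribute at most $5$ to
\eqref{eq:euler}.

Every other vertex of $H$ is a node. It is either some $V_i$ with $0<i<r$, and then
$\kappa_H(V_i)\leq0$ by Lemma \ref{lem:matching}(1), or it has $\kappa_H=\kappa_G$. So by Lemma
\ref{lem:heavy} the non-exceptional vertices with $\kappa_H>0$ are heavy nodes, and each of them
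contributes $1$. Let $n$ be their number.

We claim that every track starting at such a node $V$ stays in $H$, uses no edge of $\gamma$,
and dies. This is clear if there is no complete ray. Otherwise, since links do not interleave,
the track stays in $H$ at least until it enters an edge of $\gamma$. If it does enter one,
follow $\gamma$ from there on in the same direction, up to $V_0$ or $V_r$. This gives a
complete ray starting at $V$ and contained in $H$. We also get such a ray if the track reaches
a vertex which is not interior without entering an edge of $\gamma$.

Extend this new ray to a line contained in $\Pi$, using the extension of $\gamma$ if it ends at
$V_0$ or $V_r$. One of the two half-planes bounded by this line is contained in $\Pi$. It defines
a cap which is contained in $H$ and misses a lateral edge at $V$. This contradicts the choice of
$H$, and the claim follows.

Thus at least $35n$ tracks die in $H$, at distinct unmatched gaps in edges which are not on
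$\gamma$. By Lemma \ref{lem:matching}(2) and (3), at most $-35\,\kappa_H(V')$ of them die at a
given interior node $V'$ of $G$. So these nodes contribute at most $-n$ in total. We obtain
$$\sum_V\kappa_H(V)\leq5+n-n=5,$$
which contradicts \eqref{eq:euler}.
\end{proof}

\section{Arbitrary type}\label{sec:general}

\subsection{Direct and amalgamated products}

Let $M$ be an integer, at least $3$, which bounds all finite entries of the Coxeter matrix. In
the next proposition all moves are special and of size at most $74M$.

\begin{proposition}\label{prop:general}
Assume that there is no forbidden triple. Let $X,Y\subseteq S$ and let $w$ be a word
representing an element of $A_XA_Y$. Then moves take $w$ to a word $xy$, with $x$ over $X$ and
$y$ over $Y$.
\end{proposition}

\begin{proof}
We argue by induction on $|S|$. Assume first that all the $m_{st}$ are finite. As there is no
forbidden triple, the relation ``$s=t$ or $m_{st}\geq3$'' is an equivalence relation on $S$. So
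$A$ is the direct product of the subgroups generated by its classes $S_1,\ldots,S_k$. Commuting
letters, we take $w$ to $w_1\cdots w_k$ with $w_i$ over $S_i$. The word $w_i$ represents an
element of $A_{X\cap S_i}A_{Y\cap S_i}$. By Proposition \ref{prop:large}, moves take it to a word
$x_iy_i$ of the corresponding form. Commuting letters again, we reach
$x_1\cdots x_k\,y_1\cdots y_k$.

Assume now that $m_{st}=\infty$ for some $s,t$. Put $S_1=S\setminus\{t\}$, $S_2=S\setminus\{s\}$
and $Z=S_1\cap S_2$, so that $A=A_{S_1}*_{A_Z}A_{S_2}$. The proposition holds for $S_1$ and $S_2$
by induction. Special moves introduce no new generator, so applying it to words over $Z$ gives
\begin{equation}\label{eq:intersection}
A_Z\cap A_{X'}A_{Y'}=A_{X'\cap Z}\,A_{Y'\cap Z}\qquad\text{for } X',Y'\subseteq S_i,\ i=1,2 .
\end{equation}

Any word which involves $s$ or $t$ can be cut into \emph{blocks} which are alternately words over
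$S_1$ involving $s$ and words over $S_2$ involving $t$. Let $r(w)$ be the number of blocks of $w$,
with $r(w)=0$ for a word over $Z$. We use a second induction, on $r(w)$. If some block of $w$
represents an element of $A_Z$, moves take it to a word over $Z$, which decreases $r(w)$. So we
may assume that no block of $w$ does.

Choose words $x$ over $X$ and $y$ over $Y$ with $w\equiv xy$ and with as few letters $s^{\pm1}$,
$t^{\pm1}$ as possible. By \eqref{eq:intersection}, no block of $xy$ represents an element of
$A_Z$. By the normal form theorem for amalgamated products (\cite[Chapter IV]{LS}), $w$ and $xy$
have the same number $r$ of blocks, and corresponding blocks lie in the same factor. If $r\leq1$,
both words are over $S_1$ or both are over $S_2$, and the induction on $|S|$ applies.

Let $r\geq2$, and let $w_1\cdots w_r$ and $g_1\cdots g_r$ be the decompositions of $w$ and $xy$
into blocks. The normal form theorem also gives $w_1\in g_1A_Z$ and $w_r\in A_Zg_r$. Either $g_1$
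is a subword of $x$ or $g_r$ is a subword of $y$; by symmetry assume the former. If $w_1$ and
$g_1$ are words over $S_i$, then $w_1$ represents an element of $A_{X\cap S_i}A_Z$. So moves take
$w_1$ to a word $x'z$, with $x'$ over $X$ and $z$ over $Z$. The word $zw_2\cdots w_r$ has $r-1$
blocks and is equivalent to $x'^{-1}xy$, which represents an element of $A_XA_Y$. We conclude by
the induction on $r$.
\end{proof}

\subsection{The classification}

Combining Proposition \ref{prop:hard} with the case $X=Y=\emptyset$ of Proposition
\ref{prop:general}, we obtain:

\begin{theorem}\label{thm:main}
Let $A$ be an Artin-Tits group of finite rank, and let $M\geq3$ bound the finite entries of its
Coxeter matrix. The following are equivalent:
\begin{enumerate}
\item Some finite set of length-non-increasing moves takes every trivial word to the empty word.
\item Special moves of size at most $74M$ take every trivial word to the empty word.
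\item There are no $a,b,c\in S$ with $m_{ac}=2$, $3\leq m_{ab}<\infty$ and $3\leq m_{bc}<\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:types}
A finite set of length-non-increasing moves erasing all trivial words exists
\begin{enumerate}
\item for the braid group on $n$ strands if and only if $n\leq3$;
\item for an irreducible group of spherical type if and only if its rank is at most $2$;
\item for an irreducible group of affine type if and only if its type is $\widetilde A_1$ or
$\widetilde A_2$;
\item for every group of large type, and for every graph product of finitely many such groups.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (1) to (3) are read off the lists of Coxeter graphs. In (4), large type means that
$3\leq m_{st}\leq\infty$ for all $s\neq t$. In a graph product, generators from distinct factors
have $m_{st}\in\{2,\infty\}$. So a forbidden triple would lie in a single factor, where no label
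equals $2$.
\end{proof}

\begin{remark}
The group of type $\widetilde C_2$ has a forbidden triple and no label $3$. Hence the infinite
families of length-preserving rules used in \cite{BCM} and \cite{BCHMR} cannot in general be
replaced by finitely many length-non-increasing rules, even if one only wants to recognize the
identity.
\end{remark}

The constant $74M$ comes from crude estimates. Proposition \ref{prop:hard}, for its part, says
nothing about what happens when a little extra length is allowed. This suggests two questions.

\begin{problem}
When there is no forbidden triple, what is the smallest size of moves which erases all trivial
words?
\end{problem}

\begin{problem}
For which Artin-Tits groups is there a constant $C$ such that every trivial word $w$ can be erased
by defining relations, free cancellations and free insertions, through words of length at most
$|w|+C$? By Theorem \ref{thm:main} this holds whenever there is no forbidden triple.
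\end{problem}

\end{document}
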